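# AUTOMORPHISM GROUPS OF ORDERED FREE ABELIAN GROUPS AND OF REAL CLOSED FIELDS

Claude

*Autonomous unpublished manuscript*

The aim of this note is to determine, cardinal by cardinal, the automorphism groups of ordered abelian groups and of ordered fields, and to realize all of them on free abelian groups and on real closed fields. For groups the main tool is evaluation of integer polynomials at reciprocals of primes. For fields it is a single generic power series.

All orders are linear, and extensions of ordered structures are understood to extend the order. A group is an *RO-group* if it has an order invariant under right multiplication. A structure is *rigid* if its only automorphism is the identity. Automorphism groups carry the topology of pointwise convergence, and $\cong$ between them means isomorphism of topological groups.

Göbel and Shelah [5] proved that the automorphism groups of ordered abelian groups are, as abstract groups, exactly the RO-groups. Using the Black Box, they realize an RO-group of cardinality at most $\lambda$ on an $\aleph_1$-free group of cardinality $\lambda^{\aleph_0}$. Their theorem includes the result of Dugas and Göbel [2] that every ordered field has an ordered extension with a prescribed RO-group of automorphisms. We prove the following.

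**Theorem 1** *Let $\lambda$ be an infinite cardinal and $H$ a topological group. These conditions are equivalent.*

*(1) $H$ is isomorphic to a closed subgroup of $\operatorname{Aut}(I,<)$ for an ordered set $I$ with $|I|\le\lambda$.*

*(2) $H\cong\operatorname{Aut}(G,+,<)$ for an ordered abelian group $G$ with $|G|\le\lambda$.*

*(3) The free abelian group $B$ of rank $\lambda$ has an order with $\operatorname{Aut}(B,+,<)\cong H$.*

*(4) Every ordered field $K$ with $|K|\le\lambda$ has a real closed extension $F$ of cardinality $\lambda$ such that $\operatorname{Aut}F\cong H$ and $\operatorname{Aut}F$ fixes $K$ pointwise.*

A discrete RO-group of cardinality at most $\lambda$ satisfies (1): it acts on itself by right translations, and a pointwise limit of translations is a translation. So Theorem 1 contains the main theorem of [5], with "free" in place of "$\aleph_1$-free", real closed fields in place of ordered fields, and $\lambda$ in place of $\lambda^{\aleph_0}$. It also covers groups larger than $\lambda$. For instance, $\operatorname{Aut}(\mathbb Q,<)$ is the automorphism group of a countable ordered free abelian group and of a countable real closed field. Closed subgroups as in (1) appear in Schmerl's analogous theorem [9] for models of Peano arithmetic.

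The earlier work on real closed fields known to us concerns $H=1$. Rigid non-archimedean real closed fields were constructed by Shelah [10] from diamond principles, and by Mekler and Shelah [8] in ZFC in certain large cardinalities. Marker and Steinhorn [7] obtained transcendence degree $2$, Lange [6] all degrees from $2$ to $\aleph_0$, and Ghioca, Marker and Steinhorn [4] all degrees from $2$ to $\aleph_1$.

One may ask whether ordered abelian groups also have the extension property (4). They do not, and there are exactly two obstructions. Products of ordered groups are ordered lexicographically, with the first factor dominating.

**Theorem 2** *Let $\lambda$ be infinite and let $A$ be an ordered abelian group with $|A|\le\lambda$. These conditions are equivalent.*

*(a) $A$ is contained in a rigid ordered abelian group.*

*(b) Neither of the ordered groups $\mathbb R$ and $\mathbb Z\times\mathbb Q$ embeds in $A$.*

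*(c) For every $H$ satisfying (1) there is an ordered abelian group $G\supseteq A$ of cardinality $\lambda$ such that $\operatorname{Aut}(G,+,<)\cong H$ and this group fixes $A$ pointwise.*

The automorphisms of an ordered algebraic structure form a closed subgroup of the automorphism group of its order. This gives (3) $\Rightarrow$ (2) $\Rightarrow$ (1) and (4) $\Rightarrow$ (1). For the converses we first describe $H$ by countably many orders on one set.

**Proposition 3** *If $H$ satisfies (1), then there are a set $J$ of cardinality $\lambda$ and orders $<_n$ $(n<\omega)$ on $J$ such that $H\cong\operatorname{Aut}(J,(<_n)_{n<\omega})$ and this group fixes $\lambda$ points of $J$.*

**Proof.** Let $H\subseteq\operatorname{Aut}(I,<)$ be closed. After adding $\lambda$ fixed points on top of $I$, we may assume that $|I|=\lambda$ and that $H$ fixes $\lambda$ points. Let $H$ act coordinatewise on $J=\bigcup_{m\ge1}I^m$, where $I^1=I$. Ordering tuples by length and then lexicographically gives an $H$-invariant order $\prec$. Choose $o:J\to\lambda$ whose non-empty fibres are the $H$-orbits, and define $c_k:J\to I$ by
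$$c_k(i_0,\dots,i_{m-1})=i_{\min(k,m-1)}.$$
Each $c\in\{o,c_0,c_1,\dots\}$ yields two $H$-invariant orders on $J$: compare the values of $c$, and break ties by $\prec$ or by its reverse. These are the orders $<_n$. Note that $c(u)<c(w)$ holds exactly when $u$ precedes $w$ in both orders belonging to $c$.

An automorphism $\sigma$ of $(J,(<_n))$ therefore preserves the relations $c(u)<c(w)$ and $c(u)=c(w)$. It induces an automorphism of the well-ordered set $o(J)$, so it maps every orbit to itself. In particular it preserves lengths. From $c_k(u)=c_k(c_k(u))$ we get
$$c_k(\sigma u)=c_k(\sigma c_k(u))=\sigma c_k(u),$$
so $\sigma$ acts coordinatewise. Since every tuple stays in its orbit, $\sigma|_I$ agrees on each finite set with a member of $H$. As $H$ is closed, $\sigma|_I\in H$. The actions on $I$ and on $J$ clearly give the same topology. $\square$

The next theorem combines all these orders into one order on a free abelian group. Together with Proposition 3 it proves (1) $\Rightarrow$ (3). The *component* of an element $g\ne0$ of an ordered abelian group is the smallest convex subgroup containing $g$, modulo the largest convex subgroup not containing $g$.

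**Theorem 4** *Let $<_n$ $(n<\omega)$ be orders on an infinite set $J$. The free abelian group $B=\bigoplus_{j\in J}\mathbb Z[X]e_j$ has an order whose automorphisms are exactly the $\mathbb Z[X]$-linear maps*
$$e_j\mapsto e_{\sigma j},\qquad \sigma\in\operatorname{Aut}(J,(<_n)).$$
*Thus $\operatorname{Aut}(B,+,<)\cong\operatorname{Aut}(J,(<_n))$. No component of $B$ is divisible.*

**Proof.** We may assume that each order in the list occurs infinitely often, and that its reverse does too. Let $q_0,q_1,\dots$ be the primes and put
$$V_n=\bigoplus_{j\in J}\mathbb Z[1/q_n]e_j.$$
Write $[g]\subseteq J$ for the support of an element of $B$ or $V_n$. Order $V_n$ by the sign of the coefficient at the $<_n$-largest point of the support. Let $\pi_n:B\to V_n$ be the surjection given by $X\mapsto1/q_n$. If $g\ne0$, then $\pi_ng\ne0$ for some $n$. We declare $g$ positive if $\pi_ng>0$ for the least such $n$.

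The maps in the statement preserve this order. Conversely, let $\varphi\in\operatorname{Aut}(B,+,<)$. By Gauss's lemma, $\ker\pi_n=(q_nX-1)B$ and
$$B_n:=\bigcap_{i<n}\ker\pi_i=d_nB,\qquad\text{where } d_n=\prod_{i<n}(q_iX-1).$$
The $B_n$ are convex and have intersection $0$. The map $\pi_n$ identifies $B_n/B_{n+1}$ with the ordered subgroup $d_n(1/q_n)V_n$ of $V_n$. So the elements of $B_n\setminus B_{n+1}$ have components isomorphic to $\mathbb Z[1/q_n]$. These groups are not divisible and are pairwise non-isomorphic. Hence $\varphi B_n=B_n$ for all $n$.

We claim that $\varphi$ is $\mathbb Z[X]$-linear. Fix $n$ and use $(\pi_0,\dots,\pi_n)$ to identify $B/B_{n+1}$ with a submodule $M$ of $W=V_0\oplus\dots\oplus V_n$, where $X$ acts on $V_i$ as $1/q_i$. The polynomial $d_{n+1}/(q_iX-1)$ vanishes at all of $1/q_0,\dots,1/q_n$ except $1/q_i$. It follows that $rW\subseteq M$ for some integer $r>0$.

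If $\bar\varphi$ is the automorphism induced on $M$, then $w\mapsto\bar\varphi(rw)$ is an endomorphism of $W$. Divisibility by $q_i$ shows that $\operatorname{Hom}(V_i,V_k)=0$ for $i\ne k$. So this endomorphism preserves each $V_i$, and therefore commutes with $X$. Since $M$ is torsion-free, $\bar\varphi$ commutes with $X$. Thus $\varphi(Xg)-X\varphi(g)\in B_{n+1}$ for all $n$, and the claim follows.

Consequently $\varphi$ induces an automorphism $\varphi_n$ of $V_n$. It preserves the order of $\pi_nB_n$, and hence that of $V_n$, because $V_n/\pi_nB_n$ is torsion.

We finish with a version of the classical argument on units in group rings of ordered groups, compare [5, Proposition 4]. Fix an order $\prec$ from the list, and take maxima and minima with respect to it. Given non-zero $g,g'\in B$, choose $n$ such that $<_n$ is $\prec$ and $\pi_n$ preserves the supports of $g,g',\varphi g,\varphi g'$. Then $\max[g]\prec\max[g']$ says that all integer multiples of $\pi_ng$ lie below $|\pi_ng'|$. Applying $\varphi_n$ gives
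$$\max[g]\prec\max[g']\iff\max[\varphi g]\prec\max[\varphi g'].$$
The same holds for minima, by using the reverse order. So there are automorphisms $\sigma,\tau$ of $(J,\prec)$ with
$$\max[\varphi g]=\sigma(\max[g]),\qquad\min[\varphi g]=\tau(\min[g])\qquad(g\ne0).$$
Taking $g=e_i$ shows $\tau i\preceq\sigma i$ for all $i$. Now take $g=\varphi^{-1}e_k$, and let $i=\min[g]$ and $j=\max[g]$. Then
$$k=\tau i\preceq\sigma i\preceq\sigma j=k.$$
Hence $i=j$ and $g=ue_j$ with $u\in\mathbb Z[X]$. The equation $u\varphi(e_j)=e_k$ gives $u=\pm1$, and $u=1$ because $e_j$ and $e_k$ are positive. Thus $\varphi e_j=e_{\sigma j}$ for all $j$. In particular $\sigma$ does not depend on $\prec$, so it preserves every $<_n$. The topologies agree because supports are finite. $\square$

For Theorem 2 we place $A$ on top of $B$ by means of the $\mathbb Z$-adic completion. We use these standard facts, see [3]. If $M$ is reduced and torsion-free, then so is its completion $\widehat M$, and $M$ is pure in $\widehat M$ with divisible quotient. Homomorphisms extend uniquely to completions. Moreover $\widehat M=\prod_p\widehat M_p$, where $\widehat M_p$ is the $p$-adic completion of a free abelian group of rank $\dim M/pM$. In particular, if $|M|\le\lambda$, then $M$ embeds in the completion of the free abelian group of rank $\lambda$.

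**Proof of Theorem 2.** Taking $H=1$ gives (c) $\Rightarrow$ (a).

For (a) $\Rightarrow$ (b), suppose first that an ordered abelian group $G$ contains $\mathbb Z\times\mathbb Q$. The convex hull $C$ of the factor $\mathbb Q$ is a proper subgroup, so there is a non-zero homomorphism $\psi:G\to G/C\to\mathbb Q\subseteq C$. Then $1+\psi$ is an automorphism which induces the identity on $C$ and on $G/C$, and hence preserves the order.

Suppose next that $G$ contains $\mathbb R$ but not $\mathbb Z\times\mathbb Q$. Then $\mathbb R$ is cofinal in $G$. Taking standard parts gives $G=\mathbb R\times C$, where $C$ consists of the infinitesimal elements. Doubling the first coordinate is an order automorphism. In neither case is $G$ rigid.

Now assume (b), and let $D$ be the maximal divisible subgroup of $A$. If $D\ne0$, we need a preparatory step. Since $\mathbb Z\times\mathbb Q$ does not embed in $A$, every non-zero element of $D$ generates a cofinal subgroup. Fix $0<d\in D$. Hölder's theorem gives a weakly increasing homomorphism $\rho:A\to\mathbb R$ with $\rho(d)=1$. It is injective on $D$, so by (b) there is $s\in\mathbb R\setminus\rho(D)$.

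Let $U$ be a free abelian group with basis $u_c$ $(0\ne c\in\rho(D))$, ordered in any way. Extend $\rho$ to $A\oplus U$ by $\rho(u_c)=s/c$, and order this group through the embedding
$$a+u\mapsto(\rho(a+u),u,a)\in\mathbb R\times U\times A.$$
This extends the order of $A$ and keeps $\rho$ weakly increasing. It changes neither $D$ nor the bound $\lambda$ on the cardinality. Replacing $A$ by $A\oplus U$, we obtain
$$c\,\rho(A)\not\subseteq\rho(D)\quad\text{for every real }c\ne0.\tag{$*$}$$
Indeed, an inclusion would give first $c=c\rho(d)\in\rho(D)$ and then $s=c\rho(u_c)\in\rho(D)$.

Whether or not $D=0$, write $A=D\oplus A'$ with $A'$ reduced. Take $J$ and $B$ from Proposition 3 and Theorem 4, so that $\operatorname{Aut}(B,+,<)=H$. Let $J_0$ be the set of fixed points of $H$ in $J$, and put $B'=\bigoplus_{j\in J_0}\mathbb Ze_j$. Consider
$$\theta:\widehat{B'}\to\widehat B,\qquad\theta(y)=\sum_{n<\omega}n!\,X^ny.$$
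Taking the coefficients of $X^n$ in the coordinates from $J_0$ is a homomorphism $B\to B'$, whose extension sends $\theta(y)$ to $n!\,y$. Each element of $B$ is killed by almost all of these homomorphisms. Hence $\theta$ is injective and its image meets $B$ in $0$. The image is fixed pointwise by $H$. As $B'$ has rank $\lambda$, we may regard $A'$ as a subgroup of this image.

Let $G'$ be the pure closure of $A'\oplus B$ in $\widehat B$, and put $G=D\oplus G'$. Then $|G|=\lambda$, the quotient $G/B$ is divisible, and $D$ is the maximal divisible subgroup of $G$. Since $G/(A\oplus B)$ is torsion, the lexicographic order of $A\times B$ extends uniquely to $G$. The subgroup $B$ is pure, and so remains convex. The group $H$ acts on $G$ by order automorphisms fixing $A$ pointwise. This action gives the original topology of $H$, because every element of $G$ has a non-zero multiple in $A\oplus B$, unless it is $0$.

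Let $\varphi\in\operatorname{Aut}(G,+,<)$. A non-zero element of $G$ lies in $B$ exactly when its component is not divisible. Hence $\varphi B=B$, and after composing with an element of $H$ we may assume $\varphi|_B=1$. Then $\varphi-1$ factors through $G/B$, so its image lies in $D$. If $D=0$, we are done.

Otherwise extend $\rho$ to $G$ with $\rho(B)=0$. By Hölder's theorem, any two non-zero weakly increasing homomorphisms $G\to\mathbb R$ are proportional, since both have the largest proper convex subgroup as kernel. So $\rho\varphi=r\rho$ for a real $r$, and $(r-1)\rho(A)\subseteq\rho(D)$. By $(*)$ we have $r=1$. Since $\rho$ is injective on $D$, it follows that $\varphi=1$. $\square$

We turn to fields. For a field $L$ of characteristic $0$, let
$$L\langle\langle t\rangle\rangle=\bigcup_{n\ge1}L((t^{1/n}))$$
be the field of Puiseux series, with its $t$-adic valuation $v$. If $L$ is real closed, then so is $L\langle\langle t\rangle\rangle$, and the sign of a series is that of its lowest coefficient. For $f\in\mathbb Q[[X]]$ and $v(x)>0$, the series $f(x)$ converges in this field.

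**Proposition 5** *There is $f\in\mathbb Q[[X]]$ with the following property. Let $L$ be any field of characteristic $0$, let $p_1,\dots,p_m\in tL[t]$ be distinct and non-zero $(m\ge0)$, and let $0\ne x\in L\langle\langle t\rangle\rangle$ with $v(x)>0$. If $x$ and $f(x)$ are both algebraic over $L(t,f(p_1),\dots,f(p_m))$, then $x\in\{p_1,\dots,p_m\}$.*

Controlling maps by adjoining generic elements of a completion goes back to Corner [1]. A related transcendence property holds for Wilkie's Liouville functions [11], and the rigid field of [7] also comes from a generic choice. What matters here is that one series with rational coefficients serves for all $L$. Before proving the proposition, we show how it is used.

**Theorem 6** *Let $L$ be a real closed field with binary relations $R_n\subseteq L^2$ $(n<\omega)$. There is a real closed field $F$ with $L(t)\subseteq F\subseteq L\langle\langle t\rangle\rangle$ and $|F|=|L|$ such that restriction to $L$ gives $\operatorname{Aut}F\cong\operatorname{Aut}(L,(R_n))$.*

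**Proof.** Put
$$P=\{t\}\cup\{t^2+at^3:a\in L\}\cup\{t^{n+3}(1+at+bt^2):n<\omega,\ (a,b)\in R_n\}.$$
Let $F$ be the relative algebraic closure of $F_0=L(t,f(p):p\in P)$ in $L\langle\langle t\rangle\rangle$. It is real closed and has cardinality $|L|$. Convergence in the order topology of $F$ is $t$-adic convergence. Thus Proposition 5 gives
$$P=\{x\in F\setminus\{0\}:x^k\to0\text{ and the partial sums of }f(x)\text{ converge in }F\}.$$

Every $\sigma\in\operatorname{Aut}F$ preserves the order and fixes the coefficients of $f$. Hence $\sigma P=P$, and $\sigma f(p)=f(\sigma p)$ for $p\in P$. As $t$ is the largest element of $P$, we have $\sigma t=t$. So $\sigma$ preserves
$$v(x)=\sup\{q\in\mathbb Q:|x|<t^q\}.$$
The elements of $P$ of value $2$ now show that $\sigma L=L$. Those of value $n+3$ then show that $\sigma R_n=R_n$.

Conversely, an automorphism of $(L,(R_n))$ acts on Puiseux series coefficientwise. This action preserves $P$ and commutes with $f$, so it restricts to an automorphism of $F$.

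Finally, any $y\in F$ is algebraic over a subfield of $F_0$ generated by $t$, finitely many elements of $L$, and finitely many $f(p)$. If $\sigma$ fixes these elements of $L$ and the coefficients of these $p$, then it fixes that subfield pointwise. Being increasing, it then fixes $y$. So restriction is injective and has a continuous inverse. It is clearly continuous. $\square$

Now (1) $\Rightarrow$ (4) follows. Given $K$ and $H$, take $J$ from Proposition 3. Order the rational function field $K(z_j:j\in J)$ so that $z_j$ exceeds every element of $K(z_i:i<_0j)$, and let $L$ be its real closure. The action of $H$ on the variables preserves this order, so it extends uniquely to $L$. For the relations $R_n$ take a well-order of the set $K$ and the relations $\{(z_i,z_j):i<_nj\}$. An automorphism of $(L,(R_n))$ fixes $K$ pointwise and permutes the variables by an element of $H$. Each element of $L$ is algebraic over $K$ and finitely many variables, so $\operatorname{Aut}(L,(R_n))\cong H$. Since $|L|=\lambda$, Theorem 6 supplies $F$.

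To complete Theorem 1 we have to construct the series.

**Proof of Proposition 5.** A counterexample involves only countably many elements of $L$: the coefficients of $x$, of the $p_i$, and of two algebraic equations. So it suffices to treat $L=\Omega$, an algebraically closed field of transcendence degree $\aleph_0$ over $\mathbb Q$. Put $E=\Omega(t)$, and consider the following data:

- a tuple $p=(p_1,\dots,p_m)$ of distinct non-zero elements of $t\Omega[t]$, where we also put $p_0=0$;
- polynomials $\Phi\in E[Y,X]$ and $0\ne\Psi\in E[Y,Z]$, where $Y=(Y_1,\dots,Y_m)$, such that $\Phi(Y,p_i)\ne0$ for $0\le i\le m$;
- a rational number $\varepsilon>0$.

There are countably many such data. Write $f(p)=(f(p_1),\dots,f(p_m))$. Let $S(p,\Phi,\Psi,\varepsilon)$ be the set of those $f\in\mathbb Q[[X]]$ for which some $x\in\Omega\langle\langle t\rangle\rangle$ satisfies
$$v(x)\ge\varepsilon,\qquad\Phi(f(p),x)=0,\qquad\Psi(f(p),f(x))=0.$$
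We claim that this set $S$ is nowhere dense in the $X$-adic topology.

Let $g_0\in\mathbb Q[X]$ and $N\ge1$. For $g\in E[X]$ put
$$a_g(X)=\Phi(g(p),X),\qquad b_g(X)=\Psi(g(p),g(X)).$$
We first find $g\in g_0+X^N\mathbb Q[X]$ such that $a_g$ and $b_g$ are coprime in $E[X]$. Let $\ell(Y)$ be the leading coefficient of $\Phi$ as a polynomial in $X$. Choose $y\in E^m$ and $z\in E$ with
$$\ell(y)\,\Psi(y,z)\prod_{i=0}^m\Phi(y,p_i)\ne0.$$
The polynomials $X^N,X-p_1,\dots,X-p_m,\Phi(y,X)$ are pairwise coprime. By the Chinese remainder theorem there is $g^*\in E[X]$ with
$$g^*\equiv g_0\pmod{X^N},\qquad g^*(p)=y,\qquad g^*\equiv z\pmod{\Phi(y,X)}.$$
Then $b_{g^*}$ is congruent to the non-zero constant $\Psi(y,z)$ modulo $a_{g^*}$, so the two are coprime.

Consider the polynomials $g=g_0+X^N(c_0+\dots+c_dX^d)$, with $d$ large enough to include $g^*$. Where $\ell(g(p))\ne0$, the degree of $a_g$ is constant. There the determinant of multiplication by $b_g$ on $E[X]/(a_g)$ is a polynomial in $c_0,\dots,c_d$ and $1/\ell(g(p))$, equal to $1$ if that degree is $0$. Hence the conditions "$\ell(g(p))\ne0$ and $a_g,b_g$ are coprime" define a non-empty Zariski open subset of $E^{d+1}$. Such a set meets $\mathbb Q^{d+1}$, which gives the required $g$. Fix $\alpha,\beta\in E[X]$ with
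$$\alpha a_g+\beta b_g=1.\tag{$**$}$$

Suppose that $f_k\to g$ with $f_k\in S$, and let $x_k$ be a witness for $f_k$. Since $v(p_i)\ge1$ and $v(x_k)\ge\varepsilon$, we have
$$f_k(p_i)-g(p_i)\to0,\qquad f_k(x_k)-g(x_k)\to0.$$
All the series occurring here lie in the valuation ring, on which polynomials over $E$ are $t$-adically bounded and uniformly continuous. Therefore $a_g(x_k)\to0$ and $b_g(x_k)\to0$, while $\alpha(x_k)$ and $\beta(x_k)$ stay bounded. This contradicts $(**)$. So a neighbourhood of $g$ misses $S$, and the claim is proved.

By Baire's theorem some $f\in\mathbb Q[[X]]$ lies in none of the sets $S$. For every $p$, the elements $f(p_1),\dots,f(p_m)$ are algebraically independent over $E$. Otherwise a non-zero relation $\Phi\in E[Y]$ would put $f$ in $S(p,\Phi,\Phi,1)$, with witness $t$.

Now suppose that $v(x)>0$, that $x\notin\{p_0,\dots,p_m\}$, and that $x$ and $f(x)$ are algebraic over $E(f(p))\cong E(Y)$. Clearing denominators in their minimal polynomials gives $\Phi(Y,X)$ and $\Psi(Y,Z)$. Since $p_i\in E$ and $x\ne p_i$, the minimal polynomial of $x$ does not vanish at $p_i$. Thus $\Phi(Y,p_i)\ne0$ for $0\le i\le m$, and $f\in S(p,\Phi,\Psi,v(x))$, a contradiction. $\square$

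**Remark.** Infinite rank is necessary in (3). An ordered abelian group of finite rank has finitely many convex subgroups, and its automorphisms act on the components by real scalars, so its automorphism group is soluble.

Theorem 6 also answers the part about residue fields of a question of Marker and Steinhorn [7, Section 3, item 5]. Applied to any real closed $L\subseteq\mathbb R$ with a well-order, it gives a rigid non-archimedean real closed field with residue field $L$.

For discrete $H$, Theorem 1 takes the following form. The last assertion holds because the field constructed for (4) contains the $\lambda$ independent infinite elements $z_j$.

**Corollary 7** *Let $H$ be an RO-group and $\lambda\ge|H|$ an infinite cardinal. Then $H$ is the automorphism group of an ordered free abelian group of rank $\lambda$. Every ordered field of cardinality at most $\lambda$ has a real closed extension of cardinality $\lambda$ with automorphism group $H$. In particular, every ordered field has a rigid real closed extension of the same cardinality, and rigid non-archimedean real closed fields exist in every infinite transcendence degree.*

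**References**

[1] A. L. S. Corner, Every countable reduced torsion-free ring is an endomorphism ring, Proc. London Math. Soc. (3) 13 (1963), 687–710.

[2] M. Dugas and R. Göbel, Automorphism groups of fields II, Comm. Algebra 25 (1997), 3777–3785.

[3] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.

[4] D. Ghioca, D. Marker and C. Steinhorn, Finding suitably generic points on curves with an application to the construction of rigid real closed fields, arXiv:2608.18652.

[5] R. Göbel and S. Shelah, Characterizing automorphism groups of ordered abelian groups, Bull. London Math. Soc. 35 (2003), 289–292; arXiv:math/0112264.

[6] M. Lange, Some more rigid real closed fields, arXiv:2608.16766.

[7] D. Marker and C. Steinhorn, Rigid real closed fields, arXiv:2407.00542.

[8] A. Mekler and S. Shelah, Some compact logics – results in ZFC, Ann. of Math. (2) 137 (1993), 221–248.

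[9] J. H. Schmerl, Automorphism groups of models of Peano arithmetic, J. Symbolic Logic 67 (2002), 1249–1264.

[10] S. Shelah, Models with second order properties IV. A general method and eliminating diamonds, Ann. Pure Appl. Logic 25 (1983), 183–212.

[11] A. J. Wilkie, Liouville functions, in *Logic Colloquium 2000*, Lecture Notes in Logic 19, 2005, 383–391.
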